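\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\subsec}[1]{\par\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\pf}{\par\noindent{\bf Proof:}\par}
\newcommand{\qed}{\nopagebreak\par\noindent\nopagebreak$\blacksquare$\par}
\newcommand{\sone}{{\sf S}_1}
\newcommand{\sfin}{{\sf S}_{fin}}
\newcommand{\ufin}{{\sf U}_{fin}}
\newcommand{\om}{\Omega}
\newcommand{\ga}{\Gamma}
\newcommand{\fin}{[\omega]^{<\omega}}
\newcommand{\infs}{[\omega]^{\omega}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gp}{\mathfrak p}

\begin{document}

\begin{center}
{\large\bf A short refutation of the Hurewicz Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Just, Miller, Scheepers and Szeptycki proved in ZFC that some set of reals
of cardinality $\omega_1$ has the Hurewicz property and property
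$\sone(\ga,\om)$ without being $\sigma$--compact. We give a short,
self-contained proof, which also yields $\sone(\ga,\ga)$. The Galvin--Miller
lemma and the combinatorics of omitted intervals are replaced by one
application of compactness. The same step gives short proofs of the
Orenshtein--Tsaban theorem on $\gamma$--sets and of the
Bartoszy\'nski--Shelah theorem on $\gb$--scales.\footnote{AMS
Classification: 03E17, 54D20. Key words: Hurewicz property, unbounded tower,
$\gamma$--cover, $\gamma$--set, $\gb$--scale.}
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

In a $\sigma$--compact space one can choose finitely many sets from each of
countably many open covers so that every point is caught at all but finitely
many steps. Hurewicz \cite{Hu} conjectured that no other set of reals allows
this. The first counterexample in ZFC is Theorem 5.1 of Just, Miller,
Scheepers and Szeptycki \cite{JMSS}, and that theorem is our subject.

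We keep the conventions of \cite{JMSS}, so covers are countable and open.
A cover $\cal U$ of a space $X$ is
\begin{enumerate}
\item an {\em $\omega$--cover} if $X\notin{\cal U}$ and every finite subset
of $X$ lies inside one of its members;
\item a {\em $\gamma$--cover} if it has infinitely many members and each
point of $X$ is missed by only finitely many of them.
\end{enumerate}
Write $\om$ and $\ga$ for these two classes, and let $\cal A$ and $\cal B$
range over them. The following notation is due to Scheepers \cite{S1}.
\begin{enumerate}
\item $\sone({\cal A},{\cal B})$: whenever ${\cal U}_n\in{\cal A}$ for
$n\in\omega$, there are $V_n\in{\cal U}_n$ with
$\{V_n:n\in\omega\}\in{\cal B}$.
\item $\ufin(\ga,\ga)$, the {\em Hurewicz property}: whenever
${\cal U}_n\in\ga$ for $n\in\omega$, there are finite
${\cal V}_n\subseteq{\cal U}_n$ such that either
$\{\bigcup{\cal V}_n:n\in\omega\}\in\ga$ or some ${\cal V}_n$ covers $X$.
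\end{enumerate}
The theorem says that some separable metric space of cardinality $\omega_1$
satisfies both $\ufin(\ga,\ga)$ and $\sone(\ga,\om)$ and is not
$\sigma$--compact.

In the only hard case, the example in \cite{JMSS} consists of the finite
subsets of $\omega$ together with an unbounded tower. Scheepers \cite{S2}
showed that it even satisfies $\sone(\ga,\ga)$. The shortest route to the
full theorem that we know of is the proof of this by Miller and Tsaban
\cite{MT} (Proposition 2.5). It has four steps.
\begin{itemize}
\item[(a)] A recursion of Galvin and Miller \cite{GM} (Lemma 1.2) attaches
to each cover a sequence of intervals and of members of the cover, so that
a set omitting an interval belongs to the corresponding member.
\item[(b)] A second lemma shows that an unbounded family has an element
omitting infinitely many of these intervals (see \cite{T1}, Lemma 2.13).
\item[(c)] One passes to an element of the tower which does this for all of
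the interval sequences at once.
\item[(d)] The earlier elements of the tower, being few, are handled
separately.
\end{itemize}
Tsaban \cite{T2} has developed omission of intervals into a general method.
Bartoszy\'nski and Shelah \cite{BS} found another counterexample, which needs
no division into cases but has cardinality $\gb$ rather than $\omega_1$. Its
simplified treatment in \cite{T1} also goes through (a).

We keep the example of \cite{JMSS} and step (d), and dispense with (a), (b)
and (c). The idea is to ask of an open set $U$ not whether it contains $x$,
but whether it contains {\em every subset} of $x$. This is still an open
condition on $x$, and for finite $x$ it concerns only finitely many points.
As a result, the sets $x$ suitable for step (d) form a $G_\delta$ set
containing all finite sets, and every unbounded family meets such a set.

Section \ref{lemmas} contains two lemmas, and section \ref{hur} deduces the
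theorem from them. The only result quoted there is that an uncountable
compact metric space contains a copy of the Cantor set. In section
\ref{other}, which is not needed for the theorem, we apply the same idea to
two later results. None of the three theorems is new; the contribution is
Lemma \ref{key} and the proofs it gives.

\section{Small sets and unbounded sets}\label{lemmas}

Let $P(x)$ be the set of all subsets of $x$. Characteristic functions
identify $P(\omega)$ with the compact metric space $2^\omega$. As usual
$n=\{0,\dots,n-1\}$, and $y\subseteq^*x$ means that $y\setminus x$ is finite.
Thus
\begin{equation}\label{almost}
y\subseteq^* x\quad\mbox{iff}\quad y\in P(x\cup n)
\mbox{ for all but finitely many }n.
\end{equation}
An infinite set $x\subseteq\omega$ is also regarded as its increasing
enumeration $x(0)<x(1)<\cdots$. For $f,g\in\omega^\omega$ write $f\leq^*g$ if
$f(i)\leq g(i)$ for all but finitely many $i$. ``Unbounded'' refers to
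$\leq^*$, and $\gb$ is the least size of an unbounded family. By
diagonalization, $\gb\geq\omega_1$.

A {\em $\gamma$--sequence} for $Y\subseteq P(\omega)$ is a sequence of open
subsets of $P(\omega)$ such that each point of $Y$ belongs to all but
finitely many terms. The first lemma is the standard argument for small sets
(compare \cite{JMSS}, Theorem 4.7).

\begin{lemma}\label{small}
Let $|Y|<\gb$. For each $n$ let $(U^n_m:m\in\omega)$ be a $\gamma$--sequence
for $Y$ and let $A_n\subseteq\omega$ be infinite. Then there are
$m_n\in A_n$ such that $(U^n_{m_n}:n\in\omega)$ is a $\gamma$--sequence
for $Y$.
\end{lemma}
\pf
For $y\in Y$ choose $f_y\in\omega^\omega$ so that $y\in U^n_m$ whenever
$m\geq f_y(n)$. Take $g$ with $f_y\leq^*g$ for all $y\in Y$, and take
$m_n\in A_n$ above $g(n)$.
\qed

\medskip

The second lemma takes the place of (a), (b) and (c).

\begin{lemma}\label{key}
Let $T\subseteq\infs$ be unbounded. For each $n$ let $(U^n_m:m\in\omega)$ be
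a sequence of open subsets of $P(\omega)$ such that every finite subset of
$\fin$ is contained in infinitely many terms. Then there is an $x\in T$ such
that for every $n$,
$$P(x\cup n)\subseteq U^n_m\mbox{ for infinitely many }m.$$
\end{lemma}
\pf
We need an $x\in T$ outside all of the sets
$$K_{n,k}=\bigcap_{m\geq k}
\{x\subseteq\omega: P(x\cup n)\not\subseteq U^n_m\}.$$
Each $K_{n,k}$ is compact, because the $m$--th set in the intersection is a
projection of the compact set
$\{(x,y):y\subseteq x\cup n,\ y\notin U^n_m\}$. No finite $x$ belongs to
$K_{n,k}$, because for such $x$ the set $P(x\cup n)$ is a finite subset of
$\fin$.

The map $x\mapsto x(i)$ is continuous on $\infs$, so it has a bound $g(i)$ on
the compact set $\bigcup_{n,k\leq i}K_{n,k}$. Then $x\leq^*g$ for every $x$
in any $K_{n,k}$. Take $x\in T$ with $x\not\leq^*g$.
\qed

\medskip

\noindent{\bf Remark} Both ingredients are familiar. That $\sigma$--compact
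subsets of $\omega^\omega$ are bounded is classical, and lies behind
Rothberger's concentrated sets \cite{Ro}. The first paragraph uses only that
$x\mapsto P(x\cup n)$ is upper semicontinuous. Compact-valued maps of this
kind are a known tool for covering properties of filters; see
Chodounsk\'y--Repov\v s--Zdomskyy \cite{CRZ} and Repov\v s--Zdomskyy
\cite{RZ}.

\section{The Hurewicz Conjecture}\label{hur}

\begin{theorem}\label{main}
(Just--Miller--Scheepers--Szeptycki \cite{JMSS}; Scheepers \cite{S2} for
$\sone(\ga,\ga)$) Some $X\subseteq P(\omega)$ of cardinality $\omega_1$
satisfies $\ufin(\ga,\ga)$, $\sone(\ga,\om)$ and $\sone(\ga,\ga)$, and is not
$\sigma$--compact.
\end{theorem}
\pf
We first find an $X$ of cardinality $\omega_1$ with the following property.
\begin{itemize}
\item[$(*)$] If $(U^n_m:m\in\omega)$ is a $\gamma$--sequence for $X$ for each
$n$, then there are $m_n$ such that $(U^n_{m_n}:n\in\omega)$ is a
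$\gamma$--sequence for $X$.
\end{itemize}

\noindent Case 1. $\gb>\omega_1$.

By Lemma \ref{small}, any $X\subseteq P(\omega)$ of cardinality $\omega_1$
will do.

\medskip\noindent Case 2. $\gb=\omega_1$.

Let $\{f_\alpha:\alpha<\omega_1\}$ be unbounded. Recursively choose
$x_\alpha\in\infs$ with $f_\alpha\leq^*x_\alpha$ and
$x_\alpha\subseteq^*x_\beta$ for all $\beta<\alpha$. (List
$\{\omega\}\cup\{x_\beta:\beta<\alpha\}$ as $y_0,y_1,\dots$, repetitions
allowed, and pick increasing numbers $x_\alpha(i)\geq f_\alpha(i)$ from the
infinite sets $y_0\cap\dots\cap y_i$.) The set
$T=\{x_\alpha:\alpha<\omega_1\}$ is unbounded, hence uncountable. Put
$X=\fin\cup T$.

Given sets $U^n_m$ as in $(*)$, Lemma \ref{key} provides an $\alpha$ for which
all of the sets
$$A_n=\{m:P(x_\alpha\cup n)\subseteq U^n_m\}$$
are infinite. By Lemma \ref{small} choose $m_n\in A_n$ so that
$(U^n_{m_n}:n\in\omega)$ is a $\gamma$--sequence for the countable set
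$\{x_\beta:\beta<\alpha\}$. Every other $y\in X$ satisfies
$y\subseteq^*x_\alpha$, so by (\ref{almost})
$$y\in P(x_\alpha\cup n)\subseteq U^n_{m_n}$$
for all but finitely many $n$. This proves $(*)$.

\medskip

In both cases the theorem follows from $(*)$. Let ${\cal U}_n$,
$n\in\omega$, be $\gamma$--covers of $X$. List ${\cal U}_n\setminus\{X\}$
without repetitions as $(U^n_m\cap X:m\in\omega)$, with $U^n_m$ open in
$P(\omega)$. Apply $(*)$ and put $V_n=U^n_{m_n}\cap X$. Each finite subset of
$X$ is contained in all but finitely many $V_n$. Since no $V_n$ equals $X$, no
set occurs infinitely often among them. So $\{V_n:n\in\omega\}$ is both a
$\gamma$--cover and an $\omega$--cover. This gives $\sone(\ga,\ga)$,
$\sone(\ga,\om)$ and, with ${\cal V}_n=\{V_n\}$, also $\ufin(\ga,\ga)$.

Finally, suppose that $X$ is $\sigma$--compact. We argue as in \cite{JMSS},
Theorem 2.3. Some compact subset of $X$ is uncountable, so $X$ contains a copy
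$C$ of the Cantor set (\cite{Ke}, 6.5). Identify $C$ with
$(2^\omega)^\omega$, fix distinct points $p_m\in2^\omega$, and let
$$U^n_m=P(\omega)\setminus\{z\in C:z_n=p_m\}.$$
For fixed $n$, each point is missed by at most one of these open sets. But for
any choice of the $m_n$, the point $(p_{m_n}:n\in\omega)$ of $C$ lies in no
$U^n_{m_n}$. This contradicts $(*)$.
\qed

\section{$\gamma$--sets and scales}\label{other}

\subsec{Unbounded towers}

The proof in \cite{JMSS} also shows that the set of Case 2 satisfies
$\sone(\om,\om)$. Problem 7 there asks whether it is a {\em $\gamma$--set},
that is, whether each of its $\omega$--covers contains a $\gamma$--cover. By
Gerlits and Nagy \cite{GN} this property is equivalent to $\sone(\om,\ga)$,
so it implies $\sone(\om,\om)$. Orenshtein and Tsaban answered the question
using (a), (b) and a lemma of Jordan on increasing unions; see also
\cite{OST}. From their argument we need only the idea of closing off an
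initial segment of the tower.

The cardinal $\gp$ is regular and $\omega_1\leq\gp\leq\gb$ (see \cite{Bl}), so
the next theorem applies to the set of Case 2. By the definition of $\gp$, if
a family of fewer than $\gp$ infinite subsets of $\omega$ is closed under
finite intersections, then some infinite set is almost contained in all of
its members.

\begin{theorem}
(Orenshtein--Tsaban \cite{OT}) Let
$T=\{x_\alpha:\alpha<\gp\}\subseteq\infs$ be unbounded, with
$x_\alpha\subseteq^*x_\beta$ whenever $\beta<\alpha$. Then $X=\fin\cup T$ is a
$\gamma$--set.
\end{theorem}
\pf
List an $\omega$--cover of $X$ without repetitions as
$(U_m\cap X:m\in\omega)$, with $U_m$ open in $P(\omega)$. Every finite subset
of $X$ is contained in infinitely many $U_m$, since for any $k$ we may add to
it a point of $X\setminus U_m$ for each $m<k$. For finite $F\subseteq\gp$ put
$$A(F,\alpha,n)=
\{m:\{x_\beta:\beta\in F\}\cup P(x_\alpha\cup n)\subseteq U_m\}.$$
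Fix $F$ and apply Lemma \ref{key}, taking for every $n$ the subsequence of
those $U_m$ which contain $\{x_\beta:\beta\in F\}$. We get an $h(F)<\gp$ such
that $A(F,h(F),n)$ is infinite for all $n$.

As $\gp$ is regular and uncountable, there is a $\delta<\gp$ with
$h(F)<\delta$ for all finite $F\subseteq\delta$. For such $F$ and any $n$
there is an $n'$ with $x_\delta\cup n\subseteq x_{h(F)}\cup n'$, so
$A(F,\delta,n)$ contains the infinite set $A(F,h(F),n')$. These sets
$A(F,\delta,n)$ form a family of size less than $\gp$ which is closed under
finite intersections. Let $A$ be an infinite set almost contained in all of
them.

Each point of $X$ either is an $x_\beta$ with $\beta<\delta$ or lies in some
$P(x_\delta\cup n)$. Hence $\{U_m\cap X:m\in A\}$ is a $\gamma$--cover of $X$.
\qed

\subsec{$\gb$--scales}

A {\em $\gb$--scale} is an unbounded set
$\{x_\alpha:\alpha<\gb\}\subseteq\infs$ with $x_\alpha\leq^*x_\beta$ whenever
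$\alpha<\beta$. Such sets exist in ZFC. To treat them we only have to change
the compact sets $P(x\cup n)$.

\begin{theorem}
(Bartoszy\'nski--Shelah \cite{BS}) If $T=\{x_\alpha:\alpha<\gb\}$ is a
$\gb$--scale, then $X=\fin\cup T$ satisfies $\ufin(\ga,\ga)$.
\end{theorem}
\pf
Given a sequence of $\gamma$--covers of $X$, extend their members to open
subsets of $P(\omega)$, and let $U^n_m$ be the union of the first $m$ members
of the $n$--th cover. Put
$$D_n(x)=\{y\subseteq\omega:|y\cap k|\leq|x\cap k|+n\mbox{ for all }k\}.$$
The relation $y\in D_n(x)$ is closed. If $x$ is finite, then $D_n(x)$ is a
compact subset of $\fin$, and so is contained in $U^n_m$ for all large $m$.
The proof of Lemma \ref{key} used nothing else about $P(x\cup n)$. It therefore
gives an $\alpha$ such that every $A_n=\{m:D_n(x_\alpha)\subseteq U^n_m\}$ is
infinite. Choose $m_n\in A_n$ by applying Lemma \ref{small} to
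$\{x_\beta:\beta<\alpha\}$.

Let $y$ be any other point of $X$. For all large $n$, either $|y|\leq n$, or
$y$ is infinite and $y(i)\geq x_\alpha(i)$ for all $i\geq n$. Either way
$y\in D_n(x_\alpha)\subseteq U^n_{m_n}$. Thus $(U^n_{m_n}:n\in\omega)$ is a
$\gamma$--sequence for $X$. Unless one of its terms contains $X$, their traces
on $X$ form a $\gamma$--cover.
\qed


\end{document}
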